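# Drawing Trees with Perfect Angular Resolution in Optimal Quadratic Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every unordered tree with $n$ vertices has a planar straight-line drawing with perfect angular resolution in a disk of radius $\frac{\pi}{2}(n-1)$. This is optimal up to a factor of $\pi$; the best previous radius was $n^{3.0367}$. Every ordered tree has a planar Lombardi drawing in a disk of radius $n$; the best previous radius was $2n^3$. In both drawings, all non-incident vertices and edges are at distance at least 1. Under this requirement the second bound is also optimal up to a constant factor.

## 1. Introduction

A drawing has *perfect angular resolution* if consecutive edges at each vertex of degree $d$ meet at angle $2\pi/d$. A *Lombardi drawing* is such a drawing whose edges are circular arcs, where segments count as arcs. An *ordered* tree has a prescribed cyclic order of edges at each vertex.

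We measure a drawing by its smallest enclosing disk. Duncan, Eppstein, Goodrich, Kobourov and Nöllenburg [1] consider three choices for the unit of length:

- (A) the length of the shortest edge;
- (B) the least distance between two vertices;
- (C) the least distance between two non-adjacent edges.

Our upper bounds hold for all three at once. Call a planar drawing *separated* if any two vertices, any vertex and non-incident edge, and any two non-adjacent edges are at distance at least 1.

### Previous results

Duncan et al. [1] proved that unordered trees have planar straight-line drawings with perfect angular resolution and radius $2n^4$. For ordered trees, they showed that straight-line drawings can require exponential area, whereas planar Lombardi drawings of radius $2n^3$ always exist. They left the tightness of the polynomial bounds open.

Halupczok and Schulz [2] reduced the straight-line radius to $n^{3.0367}$, with unit (A). To my knowledge, $n^{3.0367}$ and $2n^3$ are the best bounds known for general trees.

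### New results

**Theorem 1.** Every unordered tree with $n$ vertices has a separated straight-line drawing with perfect angular resolution whose convex hull has perimeter at most $2\pi(n-1)$. The drawing lies in a disk of radius $\frac{\pi}{2}(n-1)$.

A path must be drawn along a line. It therefore needs radius $(n-1)/2$ under (A) and (B), and at least $(n-3)/2$ under (C). Thus the worst-case area is $\Theta(n^2)$ for all three units.

**Theorem 2.** Every ordered tree with $n$ vertices has a separated, order-preserving Lombardi drawing in a disk of radius $n$. The same holds if arbitrary positive angles summing to $2\pi$ are prescribed around each vertex.

**Theorem 3.** Every separated circular-arc drawing of the star with $n\ge3$ vertices needs radius at least $(n-1)/(64\pi)$. There are also trees whose planar circular-arc drawings need radius $\Omega(n)$ under (C) alone.

| Drawing | Previous radius | New radius | Optimal worst-case area |
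|---|---|---|---|
| Straight-line, unordered | $n^{3.0367}$ [2] | $\frac{\pi}{2}(n-1)$ | $\Theta(n^2)$ under (A), (B), (C) |
| Lombardi, ordered | $2n^3$ [1] | $n$ | $\Theta(n^2)$ under (C) |

I do not claim that Theorem 2 is optimal under (A) or (B). The algorithms of [1] run in linear time. The proofs here are constructive, but I make no claim about running time.

### Method

The earlier constructions enclose subtrees in disks and lose a constant factor at each level of a heavy-path decomposition. We use induction on subtrees and lose no factor at any vertex.

For Theorem 1, we enclose subtrees in arbitrary convex bodies and measure them by perimeter. The main step, Lemma 6, solves a convex-body version of the balloon-pinning problem of [2]. Placing some subtrees inside a central disk and others outside it follows [1]. The new point is that, for a suitable radius, the perimeter added by this disk is fully recovered when we take the convex hull.

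For Theorem 2, we use three ideas from [1, Section 4]: splitting a disk into two tangent disks, rotating a subtree to fit its parent edge, and reserving a family of possible parent edges. We extend the splitting step to disks of negative radius, so that the parent is treated like another child. The analysis uses inversion, a familiar tool for Lombardi drawings [3].

## 2. Joining subtrees

Let $\Gamma$ be a drawing of a rooted tree. A curve with one end at the root is *clear* for $\Gamma$ if

- it meets $\Gamma$ only at the root, and
- it has distance at least 1 from all other vertices and from all edges not incident with the root.

The following is immediate from the definitions.

**Observation 4.** Let $\Gamma_1,\dots,\Gamma_m$ be separated drawings with roots $v_1,\dots,v_m$. Let $U_k$ be the open unit neighbourhood of $\Gamma_k$. Let $c_0,\dots,c_m$ be simple curves starting at a point $v$, where $c_k$ ends at $v_k$ for $k\ge1$. Suppose that:

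1. the sets $U_k$ are pairwise disjoint and do not contain $v$;
2. any two of the curves meet only at $v$;
3. for each $k\ge1$, the curve $c_k$ is clear for $\Gamma_k$, and all the other curves miss $U_k$.

Then $\Gamma_1,\dots,\Gamma_m$ and $c_1,\dots,c_m$ form a separated drawing with root $v$, and $c_0$ is clear for it.

## 3. Straight-line drawings

### 3.1 A perimeter estimate

Write $e_\theta=(\cos\theta,\sin\theta)$, and let $B_R$ be the closed disk of radius $R$ about the origin. A nonempty compact convex set $K$ has support function $h_K(\theta)=\max_{x\in K}\langle x,e_\theta\rangle$. Cauchy's formula (see [4]) states that
$$\operatorname{per}K=\int_0^{2\pi}h_K(\theta)\,d\theta .$$
Here the perimeter of a segment is twice its length. In particular, $\operatorname{per}(K+B_1)=\operatorname{per}K+2\pi$. The support function of the convex hull of a union is the maximum of the individual support functions.

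Define
$$\omega_R(K)=\int_0^{2\pi}\min\{h_K(\theta),R\}\,d\theta .$$
Integrating the inequality $\max\{R,h_1,\dots,h_m\}\le R+\sum_k(h_k-\min\{h_k,R\})$ gives
$$\operatorname{per}\operatorname{conv}(B_R\cup K_1\cup\dots\cup K_m)\le\sum_k\operatorname{per}K_k+2\pi R-\sum_k\omega_R(K_k).\tag{1}$$

If $0\notin K$, define:

- the *gap* $g(K)=\min_{x\in K}|x|$;
- the *reach* $\rho(K)=\max_{x\in K}|x|$;
- the *shadow* $\sigma(K)<\pi$, which is the angle that $K$ subtends at the origin.

**Lemma 5.** Let $K$ have gap $g>0$, reach $\rho$ and shadow $\sigma$.

(a) $\omega_g(K)\ge2g\sigma$.

(b) If $\sigma\le\pi/2$ and $g\le R\le\rho$, then $\omega_R(K)\ge R\sigma$.

*Proof.* (a) Scale and rotate so that $g=1$ and the point of $K$ nearest the origin is $p=(1,0)$. Then $K$ lies in the half-plane $x\ge1$. The polar angles of its points form an interval $[-b,a]$, with $0\le a,b<\pi/2$ and $a+b=\sigma$. By symmetry it suffices to prove
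$$I:=\int_0^\pi\min\{h_K,1\}\,d\theta\ge2a .$$
The integrand is at least $\cos\theta$, which settles the case $a=0$.

Suppose $a>0$, and take $q\in K$ with polar angle $a$. Let $\beta\in[a,\pi/2]$ be the direction of $q-p$, and put $\gamma=\arccos(1/|q|)$. Since $|q|\cos a\ge1$, we have $a\le\gamma<\pi/2$. As $p,q\in K$, the integrand is at least

- $1$ on $[0,\ a+\gamma]$,
- $|q|\cos(\theta-a)$ on $[a+\gamma,\ \beta+\pi/2]$,
- $\cos\theta$ on $[\beta+\pi/2,\ \pi]$.

Therefore
$$I\ge(a+\gamma)+\big(\langle q,e_\beta\rangle-\tan\gamma\big)-\langle p,e_\beta\rangle=a+\gamma+|q-p|-\tan\gamma .$$
One tangent from $q$ to the unit circle touches it at $e_{a-\gamma}$, so
$$\tan\gamma=|q-e_{a-\gamma}|\le|q-p|+|p-e_{a-\gamma}|\le|q-p|+\gamma-a .$$
Hence $I\ge2a$.

(b) The function $R\mapsto\omega_R(K)-R\sigma$ is concave, and it is nonnegative at $R=g$ by (a). It remains to check $R=\rho$, where $\omega_\rho(K)=\operatorname{per}K$.

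Take $z\in K$ with $|z|=\rho$, and take points $q_1,q_2\in K$ on the two rays bounding the shadow. Let $z_1,z_2$ be the reflections of $z$ in the lines of these rays. As in the classical solution of Fagnano's problem, the triangle $zq_1q_2\subseteq K$ has perimeter
$$|z_1-q_1|+|q_1-q_2|+|q_2-z_2|\ge|z_1-z_2|=2\rho\sin\sigma\ge\rho\sigma .$$
Thus $\operatorname{per}K\ge\rho\sigma$. ∎

### 3.2 Pinning convex balloons

A *balloon* consists of:

- a *body* $K=C+B_1$, where $C$ is nonempty, compact and convex;
- a point $p\in\partial K$;
- a unit vector $u$ pointing from $p$ into the interior of $K$.

Let $S$ be a ray from the origin. To *pin* the balloon on $S$ with *string length* $t\ge0$, apply an isometry that takes $p$ to the point of $S$ at distance $t$ and takes $u$ to the direction of $S$. There are two such isometries, which differ by reflection in the line of $S$, and we may use either. The *string* is the segment from the origin to the image of $p$.

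We record how the pinned body depends on $t$.

Its gap is $\operatorname{dist}(p-tu,K)$. This is a convex function of $t$ that vanishes only at $t=0$. Hence it increases continuously and strictly from $0$ to $\infty$.

Its shadow is continuous for $t>0$. The shadow decreases strictly, because the body moves in a direction interior to the cone that it spans. It tends to $0$ as $t\to\infty$. It tends to $\pi$ as $t\to0$, because $p$ belongs to a unit disk contained in $K$.

Consequently:

> (∗) The shadow, as a function of the gap, is a continuous decreasing bijection from $(0,\infty)$ to $(0,\pi)$.

For $d\ge2$, put $\delta=2\pi/d$. The *spoke* $S_j$ is the ray from the origin in direction $e_{j\delta}$, with indices taken modulo $d$.

**Lemma 6 (Pinning Lemma).** Any $d-1$ balloons can be pinned, one on each of $S_1,\dots,S_{d-1}$ in some order, so that the pinned bodies $K_1,\dots,K_{d-1}$ satisfy:

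(i) the interior of each body misses the other bodies, the other strings, and $S_0$;

(ii) $\operatorname{per}\operatorname{conv}(\{0\}\cup K_1\cup\dots\cup K_{d-1})\le\sum_k\operatorname{per}K_k$.

For $d=2$, use string length zero. We treat $d\ge4$ first and then $d=3$. Note that if two convex bodies have disjoint interiors, then each misses the interior of the other.

*Proof for $d\ge4$.* Here $\delta\le\pi/2$.

**Step 1: choosing a radius.** Let $\sigma_k(R)$ be the shadow of balloon $k$ when it is pinned with gap $R$. By (∗), there is a unique $g_k$ with $\sigma_k(g_k)=\delta$. Let $\rho_k>g_k$ be the reach in that position. For $R>0$, define the *demand*
$$w_k(R)=\begin{cases}\lceil\sigma_k(R)/\delta\rceil&\text{if }R<\rho_k,\\[2pt]0&\text{if }R\ge\rho_k.\end{cases}$$
This is a nonincreasing, right-continuous step function. Its left limit at $R$ is
$$w_k^-(R)=\begin{cases}\lfloor\sigma_k(R)/\delta\rfloor+1&\text{if }R\le\rho_k,\\[2pt]0&\text{if }R>\rho_k.\end{cases}$$

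The total demand is $0$ for large $R$. It is at least $2(d-1)\ge d$ for small $R$. From now on, let $R>0$ be the least radius at which the total demand is at most $d-1$. Writing $w_k=w_k(R)$ and $w_k^-=w_k^-(R)$, we have
$$\sum_kw_k\le d-1,\qquad\sum_kw_k^-\ge d.\tag{2}$$

We pin balloon $k$ with gap $\min\{R,g_k\}$. This gives three types of balloon.

- *Inner:* $\rho_k\le R$. Here $w_k=0$, the shadow is $\delta$, and the body lies in $B_R$.
- *Middle:* $g_k\le R<\rho_k$. Here $w_k=1$ and the shadow is $\delta$.
- *Outer:* $R<g_k$. Here $w_k\ge2$, the shadow is at most $w_k\delta$, and the interior of the body misses $B_R$.

**Step 2: the perimeter.** Whichever spokes and mirror images we use, we claim that
$$\omega_R(K_k)\ge R\delta\,w_k^-\qquad\text{for every }k.\tag{3}$$

- If $R>\rho_k$, then $w_k^-=0$ and $\omega_R(K_k)=\operatorname{per}K_k\ge0$.
- If $g_k<R\le\rho_k$, then $w_k^-=1$, and Lemma 5(b) gives (3).
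- If $R\le g_k$, the body has gap $R$ and shadow $\sigma\ge\delta$. Then $w_k^-=\lfloor\sigma/\delta\rfloor+1\le2\sigma/\delta$, and Lemma 5(a) gives (3).

By (2) and (3), $\sum_k\omega_R(K_k)\ge R\delta d=2\pi R$. Now (1) proves (ii).

**Step 3: assigning spokes.** In this step we measure angles in units of $\delta$, so $S_j$ has angle $j$.

Consider balloon $k$, and put $L=\max\{w_k,1\}$. When the balloon is pinned at angle $0$, the polar angles of its body lie in an interval of length $L$. Fix such an interval and write it as
$$[f-i,\ f-i+L],\qquad i\in\mathbb Z,\quad 0\le f\le1 .$$
Its interior contains $0$, so $1\le i\le L$. Call $f$ the *phase*. Mirroring the balloon replaces $(f,i)$ by $(1-f,\ L+1-i)$. We can therefore give all inner and outer balloons phase at most $1/2$, and all middle balloons phase at least $1/2$.

To *assign the block* $\{j+1,\dots,j+L\}\subseteq\{1,\dots,d-1\}$ to the balloon means to pin it on $S_{j+i}$. The interior of its body, and its string apart from the origin, then lie in the open angular *window*
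$$(j+f,\ j+f+L)\subseteq(0,d).$$
Two windows are disjoint whenever the first block lies entirely before the second and the first phase is at most the second.

Assign blocks as follows.

1. Give the outer balloons consecutive disjoint blocks starting at index 1, in nondecreasing order of phase.
2. Give the middle balloons the last indices of $\{1,\dots,d-1\}$ as singleton blocks, in nondecreasing order of phase. By (2), these come after all the outer blocks.
3. The number of spokes among $S_1,\dots,S_{d-1}$ that still carry no balloon equals the number of inner balloons. Give their indices to the inner balloons as singleton blocks, in nondecreasing order of phase. These indices may lie within outer blocks, but they precede all middle blocks.

Every window misses $S_0$. Two balloons of the same type have disjoint windows. So do a middle balloon and a balloon of another type, because the middle balloon has the later block and a phase at least as large.

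It remains to compare an inner balloon with an outer one. The inner body and its string lie in $B_R$, so they miss the interior of the outer body. The inner window contains no spoke except its own, so the outer string misses the interior of the inner body. This proves (i). ∎

*Proof for $d=3$.* At string length zero, a body lies in a half-plane whose boundary passes through the origin. It stays in this half-plane as the string grows. Choose the mirror image for which the half-plane extends at most $\pi/2$ counterclockwise from the balloon's spoke. Then, for every string length, the interior of the body misses the next spoke counterclockwise.

Let $t_k\ge0$ be the least string length at which the interior of body $k$ also misses the next spoke clockwise. Number the balloons so that $t_1\le t_2$.

Pin the first balloon on $S_1$ with string length $t_1$, and let $y\in K_1$ be the end of its string. The interior of $K_1$ misses $S_0$ and $S_2$. Moreover, $K_1$ contains a point $x\in S_0$. This point is the origin if $t_1=0$, and it exists by minimality of $t_1$ otherwise.

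Pin the second balloon on $S_2$ with the largest string length $t$ at which its body meets $K_1\cup[0,y]$. Such a length exists, since at length zero the body contains the origin. By maximality of $t$, the interior of $K_2$ misses $K_1\cup[0,y]$. It also misses $S_0$, so (i) holds.

Let $z\in K_2$ be the end of the second string. The triangle $xyz$ has a vertex on each spoke, so it contains the origin. By Cauchy's formula, (ii) is therefore equivalent to
$$\int_0^{2\pi}\min\{h_{K_1},h_{K_2}\}\,d\theta\ge0.\tag{4}$$
If the bodies share a point $q$, the integrand is at least $\langle q,e_\theta\rangle$, and (4) follows.

Otherwise $K_2$ contains a point $y'\in[0,y]$ but does not contain $y$. By convexity, it contains no point of $S_1$ beyond $y$. Its interior therefore misses all of $S_1$, which gives $t\ge t_2\ge t_1$.

The left side of (4) is monotone in both sets, so it suffices to prove (4) for the segments $[x,y]\subseteq K_1$ and $[y',z]\subseteq K_2$. Their convex hull is the triangle $xyz$. We have
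$$|y-z|\le t_1+t,\qquad |z-x|\le(t-t_1)+|x-y|,\qquad t\le|y'-z| .$$
For the middle inequality, pass through the point of $S_2$ at distance $t_1$, which is the mirror image of $y$ in the line of $S_0$. The last inequality holds because the angle between $S_1$ and $S_2$ is obtuse.

So the triangle has perimeter at most $2|x-y|+2|y'-z|$, the sum of the perimeters of the two segments. By Cauchy's formula, this is (4) for the segments. ∎

### 3.3 Proof of Theorem 1

We prove the following by induction on $N$.

> Every rooted tree with $N$ vertices has a separated straight-line drawing $\Gamma$ and a clear ray from the root, called the *stem*, such that $\operatorname{per}\operatorname{conv}\Gamma\le2\pi(N-1)$. The angular resolution is perfect when the stem is counted as an edge.

For $N=1$, take a point and any ray.

Otherwise, let the root $v$ have children $v_1,\dots,v_{d-1}$. Let their subtrees have sizes $N_k$ and drawings $\Gamma_k$ given by induction. Form a balloon with body $K_k=\operatorname{conv}\Gamma_k+B_1$, so that $\operatorname{per}K_k\le2\pi N_k$. Its boundary point $p_k$ is the point where the stem of $\Gamma_k$ leaves $K_k$. Its vector points from $p_k$ towards $v_k$.

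Apply Lemma 6, moving each $\Gamma_k$ with its balloon. Put $v$ at the origin, and let $c_k=[0,v_k]$ and $c_0=S_0$.

The segment $c_k$ lies on the spoke of balloon $k$. It also lies on the stem of $\Gamma_k$, so it is clear for $\Gamma_k$. It is the union of the string and the segment $[p_k,v_k]\subseteq K_k$, so by (i) it misses the interiors of the other bodies. Since $U_k\subseteq\operatorname{int}K_k$, all hypotheses of Observation 4 hold.

We obtain a separated drawing with stem $S_0$ and perfect angular resolution. By (ii), its convex hull has perimeter at most $\sum_k2\pi N_k=2\pi(N-1)$. This completes the induction.

Now root the given tree at a leaf and discard the final stem. Let $P\le2\pi(n-1)$ be the perimeter of the convex hull. Choose points $x,y$ that split its boundary into two parts of equal length. Every boundary point $z$ satisfies
$$\Big|z-\frac{x+y}{2}\Big|\le\frac{|z-x|+|z-y|}{2}\le\frac P4 .$$
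Hence the drawing lies in a disk of radius $\frac\pi2(n-1)$. ∎

## 4. Lombardi drawings

### 4.1 Disks with signed radii

Identify the plane with $\mathbb C$ and add the point $\infty$. Define the disk with centre $z$ and *signed radius* $r\ne0$ by
$$D(z,r)=\begin{cases}\{x:|x-z|\le r\}&\text{if }r>0,\\[2pt]\{x:|x-z|\ge|r|\}\cup\{\infty\}&\text{if }r<0.\end{cases}$$

Let $\iota(x)=1/\bar x$ be inversion in the unit circle. We use two standard facts.

- If $0\notin D(z,r)$, then $\iota(D(z,r))$ is an ordinary closed disk.
- Let $A(u,x)$ be the arc that leaves $0$ in the unit direction $u$ and ends at $x\ne0$, possibly passing through $\infty$. Then $\iota$ maps $A(u,x)\setminus\{0\}$ onto the ray $\iota(x)+\mathbb R_{\ge0}u$.

**Lemma 7.** Let $a>0$, and suppose that $b>0$ or $a+b<0$. Let $D=D(z,a+b)$ avoid the origin. For every unit vector $\nu$, there are disks $X,Y\subseteq D$ of signed radii $a,b$ and a real number $c$ such that
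$$\iota(X)\subseteq\{x:\langle x,\nu\rangle\ge c\},\qquad\iota(Y)\subseteq\{x:\langle x,\nu\rangle\le c\}.$$

*Proof.* For a unit complex number $e$, put
$$X=D(z+be,\ a),\qquad Y=D(z-ae,\ b),\qquad q=z+(b-a)e .$$
If $b>0$, then $X$ and $Y$ are tangent disks along a diameter of $D$.

If $a+b<0$, then $|b|=|a+b|+a$. In this case $X$ is externally tangent to the ordinary disk $D(z,|a+b|)$, and $Y$ is the closed exterior of the smallest disk containing both.

In either case, $X$ and $Y$ lie in $D$ and meet only at $q\ne0$. The inner normal of $X$ at $q$ is $e$. Thus $\iota(X)$ and $\iota(Y)$ are externally tangent ordinary disks.

Inversion preserves angles, and its derivative at $q$ sends $e$ to $-\bar e/\bar q^{\,2}$. So the inner normal of $\iota(X)$ at the point of tangency has the direction of $-\bar e q^2$.

Let $e$ run once around the unit circle, and let $w$ be the winding number of $q$ about $0$. Then $-\bar eq^2$ has winding number $2w-1\ne0$. It therefore points in direction $\nu$ for some $e$. For this $e$, the common tangent at $\iota(q)$ is the required separating line. ∎

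**Lemma 8.** Let $u_0,\dots,u_m$ be distinct unit vectors, and let $\varepsilon,r_1,\dots,r_m>0$. Put $r_0=-(\varepsilon+r_1+\dots+r_m)$. There are disks $D_0,\dots,D_m$ of signed radii $r_0,\dots,r_m$, all avoiding the origin, such that the convex sets
$$H_k=\iota(D_k)+\mathbb R_{\ge0}u_k$$
have pairwise disjoint interiors.

*Proof.* We prove the following for nonempty $I\subseteq\{0,\dots,m\}$, by induction on $|I|$. Every disk that avoids the origin and has signed radius $\sum_{k\in I}r_k$ contains suitable disks $D_k$ for $k\in I$. The lemma follows by taking all indices and the disk $D(0,-\varepsilon)$.

The case $|I|=1$ is trivial. Otherwise, choose a unit vector $\nu$ such that
$$I^+=\{k\in I:\langle u_k,\nu\rangle>0\}\quad\text{and}\quad I^-=\{k\in I:\langle u_k,\nu\rangle<0\}$$
partition $I$ into two nonempty sets. A generic direction near that of $u_j-u_k$ works, for any distinct $j,k\in I$. Replacing $\nu$ by $-\nu$ if necessary, assume $0\notin I^+$.

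Put $a=\sum_{k\in I^+}r_k>0$ and $b=\sum_{k\in I^-}r_k$. If $0\notin I$, then $b>0$. If $0\in I$, then $a+b\le-\varepsilon$. So Lemma 7 provides $X$, $Y$ and $c$. Apply the induction hypothesis to $I^+$ in $X$ and to $I^-$ in $Y$.

For $k\in I^+$, the set $H_k$ lies in the half-plane $\langle x,\nu\rangle\ge c$. For $k\in I^-$, it lies in the half-plane $\langle x,\nu\rangle\le c$. Hence sets from different parts also have disjoint interiors. ∎

### 4.2 Proof of Theorem 2

Put $\varepsilon=1/n$. Root the tree at a leaf, and give the root a dummy parent edge opposite to its real edge. We prove the following for the subtree below each vertex $v$, by induction on its size $N$.

> There are a separated circular-arc drawing $\Gamma$, a disk $K$ of radius $(1+\varepsilon)N$, and a unit vector $s$ such that:
>
> 1. $K$ contains the unit neighbourhood of $\Gamma$;
> 2. $\Gamma$ has the prescribed cyclic orders and angles, if $s$ is the direction of the parent edge at $v$;
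> 3. every bounded arc that leaves $v$ in direction $s$ and ends on $\partial K$ is clear.

For the whole tree, property 1 places $\Gamma$ in a disk of radius $(1+\varepsilon)n-1=n$, as required.

For $N=1$, put $v$ at the centre of $K$ and choose any $s$.

Otherwise, let $v$ have children $v_1,\dots,v_m$, with subtree sizes $N_k$ and inductive data $(\Gamma_k,K_k,s_k)$. Put $v$ at the origin. Choose directions $u_0$ for the parent and $u_1,\dots,u_m$ for the children that realize the prescribed order and angles.

Apply Lemma 8 with $r_k=(1+\varepsilon)N_k$. Translate each $\Gamma_k$ so that $K_k$ becomes $D_k$. For $0\le k\le m$ and $x\in\operatorname{int}D_k$, the image of $A(u_k,x)\setminus\{0\}$ under $\iota$ lies in $\operatorname{int}H_k$. This has two consequences:

> (†) Such an arc misses $D_j$ for every $j\ne k$. Two such arcs with different indices meet only at the origin.

In particular, these arcs are bounded for $k\ge1$, because $\infty\in D_0$.

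**Attaching the children.** Rotate $\Gamma_k$ through an angle $\varphi$ about the centre of $D_k$. Its root moves to a point $x(\varphi)\in\operatorname{int}D_k$, and its parent direction becomes $e^{i\varphi}s_k$.

An arc makes equal angles with its chord at its two ends. So $A(u_k,x(\varphi))$ arrives at $x(\varphi)$ in direction
$$\bar u_k\,x(\varphi)^2/|x(\varphi)|^2 .$$
As $\varphi$ runs over $[0,2\pi]$, this direction has winding number $0$, since $x(\varphi)$ stays in an ordinary disk that avoids the origin. The required arrival direction $-e^{i\varphi}s_k$ has winding number $1$. Hence the two directions agree for some $\varphi$. Fix this rotation, and draw the edge $vv_k$ as $c_k=A(u_k,x(\varphi))$.

A ray starting inside the disk $\iota(D_k)$ meets that disk in an initial segment. So $c_k\cap D_k$ is a single arc from $v_k$ to $\partial D_k$. It is clear for $\Gamma_k$ by property 3. The rest of $c_k$ lies outside $D_k$, and thus at distance at least 1 from $\Gamma_k$. Therefore $c_k$ is clear for $\Gamma_k$.

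**Checking the properties.** The disks $D_0,\dots,D_m$ have disjoint interiors. Together with (†), this shows that the new drawing $\Gamma$ lies in the complement of $D_0$. That complement is an open disk of radius
$$\varepsilon+(1+\varepsilon)(N-1)=(1+\varepsilon)N-1 .$$
Let $K$ be the concentric closed disk of radius $(1+\varepsilon)N$, and let $s=u_0$. Properties 1 and 2 hold by construction.

Let $c_0$ be any bounded arc that leaves $v$ in direction $u_0$ and ends on $\partial K$. Since $\partial K\subseteq\operatorname{int}D_0$, statement (†) applies to all of $c_0,c_1,\dots,c_m$. Observation 4 now shows that $\Gamma$ is separated and that $c_0$ is clear. This gives property 3 and completes the induction. ∎

## 5. Proof of Theorem 3

Consider a planar circular-arc drawing of a star with centre $0$ and leaves $x_1,\dots,x_m$, where $m\ge2$. Assume only that each leaf has distance at least 1 from every edge not incident with it. In particular, $|x_k|\ge1$. Put $M=\max_k|x_k|$. We show that
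$$m\le32\pi M.\tag{5}$$

Inversion maps the edges, with the centre removed, to pairwise disjoint rays. The $k$th ray starts at $q_k=\iota(x_k)$, and $|q_k|\le1$. For a point $y$ on any other ray,
$$|q_k-y|=|q_k|\,|y|\,|x_k-\iota(y)|\ge|q_k|\,|y| .$$
If $|y|\ge|q_k|/2$, this is at least $|q_k|^2/2$. Otherwise $|q_k-y|\ge|q_k|/2\ge|q_k|^2/2$. So $q_k$ has distance at least $|q_k|^2/2$ from every other ray.

Fix an integer $i\ge0$ and put $L=2^{-i}$. Consider the leaves with $2^i\le|x_k|<2^{i+1}$, for which $L/2<|q_k|\le L$. The distance between two disjoint rays in the plane is attained at the starting point of one of them. Hence the rays of these leaves are pairwise at distance at least $L^2/8$.

Each of these rays meets the circle of radius $L$ about the origin. Their number is therefore at most
$$\frac{2\pi L}{L^2/8}=16\pi\,2^i .$$
Summing over all $i$ with $2^i\le M$ proves (5). Every enclosing disk has radius at least $M/2\ge m/(64\pi)$. With $m=n-1$, this is the first statement.

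For the second statement, attach one new edge to each leaf of the star, giving a tree with $n=2m+1$ vertices. The new edge at $x_k$ is non-adjacent to every edge of the star except the $k$th. Under (C), the star therefore satisfies the assumption above, and the radius is at least $(n-1)/(128\pi)$. ∎
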